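# Doubly Robust Proximal Synthetic Controls under Unknown Time Trends

Claude

*Autonomous unpublished manuscript*

## Abstract

Proximal synthetic control methods estimate the effect of a treatment on a single unit by using control units as proxies of unobserved confounders. Qiu et al. (2024) gave an estimator that is asymptotically normal if either an outcome model or a weighting model is correct. They left open how to obtain valid inference when the series contain a time trend. We answer this question for additive trends of unknown shape. Our doubly robust method needs no identification condition on the incorrect model, allows the correct model to have many solutions, and places no restriction on the ratio of the pre- and post-treatment period lengths. For a trend of Hölder smoothness $s>0$, we construct confidence intervals with length of order $n^{-1/2}+\kappa^*\rho+\rho^2$. Here $n$ is the length of the shorter period, $T$ is the total length, $\rho=T^{-s/(2s+1)}$, and $\kappa^*$ is the part of the trend loading that the best synthetic control fails to cancel. Lower bounds show that none of the three terms can be removed. In a factor model with a common trend and $s>1/2$, root-$T$ inference is possible exactly when some valid donor weights sum to one. This is a coincidence when the weights are unique, and is typical when there is one more donor than there are factors.

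## 1 Introduction

### 1.1 Background

Many policies are adopted by one state or country, and their effects must be learned from a few time series. Synthetic control (SC) methods impute the untreated outcome of the treated unit from a combination of control units, called donors (Abadie et al., 2010). Shi et al. (2021) treated control units as proxies of latent confounders, in the sense of Miao et al. (2018), and identified the average treatment effect for the treated unit (ATT) through an outcome bridge function. Building on Cui et al. (2024), Qiu et al. (2024) added a treatment bridge function, which reweights the pre-treatment period. Their main result (Theorem 3) states that a generalized method of moments (GMM) estimator is asymptotically normal if one of the two bridge functions is correctly modeled.

That theorem has three limitations. First, a trend can destroy the overlap needed for weighting. The authors recommend detrending, report undercoverage in simulations, and pose valid inference under trends as an open question. Second, their Condition 6(i) and rank condition require the moment equations of *both* models, including the incorrect one, to have a unique and nonsingular solution. This excludes a linear factor model with more donors than factors. Third, the two periods must have comparable lengths.

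Trends have been studied for linear SCs. Ferman and Pinto (2021) and Chernozhukov et al. (2018) use the fact that weights summing to one cancel a common trend. Park and Tchetgen Tchetgen (2025) detrend with a specified basis, Liu and Xu (2026) estimate a smooth component jointly with the weights, and Spruk (2026) studies honest intervals under imperfect fit. Non-unique bridge functions have been studied by Imbens et al. (2021), Bennett et al. (2022) and Zhang et al. (2023). Shen et al. (2026) also allow the bridge equations to have no solution, for independent data and bridge functions ranging over linear spaces. To our knowledge, none of these works gives doubly robust inference under an unknown trend or determines its attainable precision.

### 1.2 Our contribution

We remove all three limitations. We first show that ordinary detrending can be inconsistent, because it mistakes a shift in the confounder for a trend. We then give an estimator with a normal approximation, a standard error and uniformly valid confidence intervals (Theorem 1). Without a trend, it is root-$n$ asymptotically normal with none of the uniqueness, rank or ratio conditions above (Corollary 1).

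We next determine the cost of the trend. Theorem 2 attains the length $n^{-1/2}+\kappa^*\rho+\rho^2$ without knowledge of $\kappa^*$ or of which model is correct. Theorem 3 gives matching lower bounds. The first two limitations turn out to be linked: a spare donor makes the weights non-unique, and this freedom is what permits root-$T$ inference (Corollary 2).

Several of our tools are known. Choosing nuisance parameters to annihilate derivatives of a doubly robust formula follows Vermeulen and Vansteelandt (2015), and the multipliers we use are finite-dimensional versions of the representers in Severini and Tripathi (2012). The allowance for bias follows Donoho (1994) and Armstrong and Kolesár (2018), and the two-point bound on interval length follows Low (1997). An estimate in an unidentified model need not converge. We stabilize it with the exponential mechanism (McSherry and Talwar, 2007) and random rounding (Impagliazzo et al., 2022); see Zrnic and Jordan (2023) for stability as a route to valid inference.

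## 2 Problem setup

Let $I_0=\{1,\dots,T_0\}$ and $I_1=\{T_0+1,\dots,T\}$ be the pre- and post-treatment periods. Their sizes are $n_0$ and $n_1$, and $n=\min(n_0,n_1)$. Let $X_t=(Y_t,W_t,Z_t)\in\mathbb R^p$ collect the treated unit's outcome, the donors' outcomes and the supplemental proxies, in the absence of a trend. We have $Y_t=Y_t(0)$ on $I_0$ and $Y_t=Y_t(1)$ on $I_1$. The confounder $U_t$ is unobserved.

For $t\in I_j$, the vector $(X_t,Y_t(0),U_t)$ has law $P_j$, and serial dependence is allowed. We write $P_j\psi$ for an expectation. The ATT is $\phi^*=P_1\{Y(1)-Y(0)\}$.

We observe
$$O_t=X_t+Lf_t,\qquad \sum_{t\in I_0}f_t=0. \tag{1}$$
The trend $f_t\in\mathbb R^r$ is deterministic and is added to both potential outcomes. Each of its coordinate paths lies in a known class $\mathcal F_T\subset\mathbb R^T$. The $p\times r$ matrix $L$ has rank $r$ and row blocks $L_Y,L_W,L_Z$. It is known, except in Remark 3. A column of ones gives the common trend considered by Qiu et al. (2024), $L=I$ gives every unit its own trend, and $r=0$ means no trend.

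All limits are as $T\to\infty$. The law and the trend may change with $T$, provided that the constants in our conditions do not, so our results hold uniformly. The letters $c$ and $C$ denote positive constants, and $|\cdot|$ is the Euclidean norm.

## 3 Review of doubly robust identification

**Condition 1.** Under $P_0$, $Z$ is independent of $(Y,W)$ given $U$. The conditional law of $(Y(0),W)$ given $U$ is the same under $P_0$ and $P_1$.

A function $h$ is an *outcome bridge* if $E\{h(W)\mid U\}=E\{Y(0)\mid U\}$ in both periods. A function $q$ is a *treatment bridge* if, under $P_0$, $E\{q(Z)\mid U\}$ is the density of the post-treatment law of $U$ with respect to its pre-treatment law. Define
$$\Phi(h,q)=P_1\{Y-h(W)\}-P_0[q(Z)\{Y-h(W)\}].$$
Theorem 2 of Qiu et al. (2024) states that, under Condition 1 and for square-integrable $h$ and $q$,
$$\Phi(h,q)=\phi^*\quad\text{if $h$ is an outcome bridge or $q$ is a treatment bridge.} \tag{2}$$

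As in that paper, we take working models $h_\alpha$ and $q_\beta$, vectors of test functions $g_h(z)$ and $g_q(w)$, and the moments
$$m_h(\alpha)=P_0[g_h(Z)\{Y-h_\alpha(W)\}],\qquad m_q(\beta)=P_0\{q_\beta(Z)g_q(W)\}-P_1g_q(W).$$
Each moment vanishes at a bridge of the corresponding kind. We search over fixed compact boxes $\mathcal A$ and $\mathcal B$. The models are defined on boxes $\mathcal A^+$ and $\mathcal B^+$ containing their $2c$-neighborhoods. Let $A^*\subset\mathcal A^+$ and $B^*\subset\mathcal B^+$ be the sets of parameters that give bridges.

**Condition 2.** At least one of the following holds.

- **(h)** $A^*$ meets $\mathcal A$, and $\operatorname{dist}(\alpha,A^*)\le C|m_h(\alpha)|$ whenever $\operatorname{dist}(\alpha,\mathcal A)\le c$.
- **(q)** $B^*$ meets $\mathcal B$, and $\operatorname{dist}(\beta,B^*)\le C|m_q(\beta)|$ whenever $\operatorname{dist}(\beta,\mathcal B)\le c$.

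Condition 2 concerns the correct model only. The other model's moments may have no zero, many zeros or a singular derivative. For a fixed law, the condition holds if the correct model's moments have a unique interior zero with derivative of full column rank, as Qiu et al. (2024) assume. It also allows a continuum of bridges, as in Example 3 below.

## 4 Removing the trend

The mean of the control units moves both because of the trend and because the law of $U_t$ shifts at $T_0$. Only the first movement should be removed.

**Example 1 (ordinary detrending is inconsistent).** Let $T_0=T/2$, with independent periods and no trend. Let $U_t\sim N(0,1)$ on $I_0$ and $U_t\sim N(1,1)$ on $I_1$. Let $W_t$, $Z_t$ and $Y_t$ equal $U_t$, $U_t$ and $2U_t$ plus independent standard normal errors, with $\phi^*=0$. Use a linear $h_\alpha$, a log-linear $q_\beta$, $g_h=(1,z)$ and $g_q=(1,w)$. Both models are correct. Following Web Appendix S8 of Qiu et al. (2024), fit a quadratic in time to the control units and subtract it from every series. Their estimator then converges to a number that is at least $3/8$. Appendix S2 gives the calculation.

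To separate the two movements, we use weights $\omega_t$ that estimate a jump at $T_0$, and a smoother $\Pi_j$ within each period. Put $\rho=|\omega|$.

**Condition 3.** We have $\rho\to0$, and the following hold for every $g\in\mathcal F_T$.

1. $\sum_{I_1}\omega_t=1=-\sum_{I_0}\omega_t$ and $\max_t|\omega_t|\le C\rho^2$. Also $|\sum_t\omega_tg_t|\le b_T$ for a known $b_T\le C\rho$.
2. $\Pi_j$ is an orthogonal projection on $\mathbb R^{I_j}$ that fixes constants. Its absolute row sums are at most $C$, and its diagonal entries are at most $C\min(\rho^2,n_j^{-c})$. Also $\max_{t\in I_j}|(g-\Pi_jg)_t|\le C\rho$.

Let $\bar\omega_t=-1/n_0$ on $I_0$ and $\bar\omega_t=1/n_1$ on $I_1$. Since $\omega-\bar\omega$ is orthogonal to $\bar\omega$, we have $\rho\ge n^{-1/2}$. Without a trend, we take $\omega=\bar\omega$ and let $\Pi_j$ average over $I_j$.

**Example 2 (Hölder trends).** Let $s>0$ and $k=\lceil s\rceil-1$. Let $\mathcal F_T$ consist of the paths $g(t/T)$ for which $g^{(k)}$ is $(s-k)$-Hölder with constant $M$. No bound on $g$ itself is imposed. Put $\ell=\lfloor T^{2s/(2s+1)}\rfloor$.

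Let $\Pi_j$ fit polynomials of degree $k$ on consecutive blocks whose lengths are between $\min(n_j,\ell)$ and twice that number. To define $\omega$, fit a polynomial of degree $k$ to the $\min(n,\ell)$ periods on each side of $T_0$, and take the difference of the two fitted values at $T_0$. A polynomial fit on $m$ consecutive points has weights $O(1/m)$ and bias $O\{M(m/T)^s\}$. Hence, if $n\to\infty$, Condition 3 holds with
$$\rho\asymp n^{-1/2}+T^{-s/(2s+1)}.$$
For polynomial trends, take $\ell=\infty$, which gives $\rho\asymp n^{-1/2}$ and $b_T=0$.

Fix $\Gamma$ with $\Gamma L=I$. Let $V_t=\Gamma O_t$, with mean $\bar V_0$ over $I_0$. For $t\in I_j$, define
$$\hat f_t=(\Pi_jV)_t-\bar V_0-\mathbb 1(j=1)\sum_{t'}\omega_{t'}V_{t'},\qquad \hat X_t=O_t-L\hat f_t. \tag{3}$$
Hats on $m_h$, $m_q$, $\Phi$ and $\kappa$ mean that $P_j$ is replaced by the empirical law $\hat P_j$ of $\{\hat X_t:t\in I_j\}$. Here $\kappa$ is the *trend sensitivity*
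$$\kappa(h)=L^\top P_1\nabla_x\{Y-h(W)\}.$$
For a linear SC and a common trend, $\kappa(h)$ is one minus the sum of the donor weights.

## 5 Doubly robust inference about ATT

We select a pair $(\hat h,\hat q)$ at which $\Phi$ has an error of second order and $\kappa$ is as small as possible. Let $N=\log(1/\rho)$, $\varepsilon=\rho N^4$ and $\varepsilon'=N\varepsilon$. Let $R$ be a sufficiently large constant, which depends only on the constants in our conditions.

**Step 1.** Draw $\hat\alpha\in\mathcal A$ and $\hat\beta\in\mathcal B$ independently, from densities proportional to
$$e^{-N^3\{|\hat m_h(\alpha)|/\varepsilon-1\}_+}\{|\hat\kappa(h_\alpha)|+\varepsilon\}^{-N}\qquad\text{and}\qquad e^{-N^3\{|\hat m_q(\beta)|/\varepsilon-1\}_+}.$$

**Step 2.** At $(\alpha,\beta)=(\hat\alpha,\hat\beta)$, consider
$$m_{\min}=\min_{\mathcal A}|m_h|,\qquad D_0=\partial_\beta\Phi(h_\alpha,q_\beta),\qquad K(\mu)=\kappa(\mu^\top g_q),$$
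$$D_h(\lambda)=\partial_\alpha\Phi(h_\alpha,q_\beta+\lambda^\top g_h),\qquad D_q(\mu)=\partial_\beta\Phi(\mu^\top g_q,q_\beta).$$
The maps $K$, $D_h$ and $D_q$ are affine, so these objects amount to finitely many numbers. Estimate each number by plug-in. Round it down to a grid with spacing $\rho N$ and an independent uniform offset. Tildes denote the results.

**Step 3.** If $\tilde m_{\min}\le\varepsilon/4$ and $|\tilde D_0|\le\varepsilon'$, *retain* the outcome model. Set $\hat h=h_{\hat\alpha}$ and $\hat q=q_{\hat\beta}+\hat\lambda^\top g_h$, where $\hat\lambda$ is the shortest vector with $|\tilde D_h(\lambda)|\le\varepsilon'$.

Otherwise, *reject* the outcome model. Set $\hat h=\hat\mu^\top g_q$ and $\hat q=q_{\hat\beta}$, where $\hat\mu$ is the shortest minimizer of $|\tilde K(\mu)|$ subject to $|\tilde D_q(\mu)|\le\varepsilon'$ and $|\mu|\le R$. An infeasible problem returns zero.

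The estimator is $\hat\phi=\hat\Phi(\hat h,\hat q)$. For its standard error, let $\hat u_t=\hat q(\hat Z_t)\{\hat Y_t-\hat h(\hat W_t)\}$ on $I_0$ and $\hat u_t=\hat Y_t-\hat h(\hat W_t)$ on $I_1$. For $t\in I_j$, put
$$\hat v_t=\bar\omega_t(\hat u-\Pi_j\hat u)_t+(\omega_t-\bar\omega_t)\hat\kappa(\hat h)^\top(V-\Pi_jV)_t,\qquad \hat\sigma^2=\Big|\sum_{|t-t'|\le N}\hat v_t\hat v_{t'}\Big|.$$

The precision of $\hat\phi$ depends on the smallest available sensitivity. Define
$$\kappa_h=\min\big\{|\kappa(h_\alpha)|:\alpha\text{ minimizes }|m_h|\text{ over }\mathcal A\big\},$$
$$\kappa_q=\sup_\beta\ \min\big\{|\kappa(\mu^\top g_q)|:\partial_\beta\Phi(\mu^\top g_q,q_\beta)=0,\ |\mu|\le R\big\},$$
where the supremum is over $\beta\in B^*$ within $c/2$ of $\mathcal B$. Call the outcome model *refuted* if $|m_h(\alpha)|+|\partial_\beta\Phi(h_\alpha,q_\beta)|\ge c$ on $\mathcal A\times B^*$. In case (h), set $\kappa^*=\kappa_h$. Otherwise, set $\kappa^*=\kappa_q$ if the outcome model is refuted, and $\kappa^*=\max(\kappa_h,\kappa_q)$ if it is not. The number $\kappa^*$ is bounded and need not be known.

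Appendix S1 states a mixing and smoothness condition (Condition S1), defines the standard deviation $\sigma$ of the leading term, and states a nondegeneracy condition (Condition S2).

**Theorem 1 (doubly robust inference).** *Under Conditions 1–3 and S1,*
$$\hat\phi-\phi^*=O_p(n^{-1/2}+\kappa^*\rho+\rho^2N^9).$$
*If Condition S2 also holds, then*
$$\hat\phi-\phi^*=\sigma\zeta_T+\kappa(\hat h)^\top\sum_t\omega_tf_t+O_p(\rho^2N^9),\qquad \zeta_T\xrightarrow{d}N(0,1), \tag{4}$$
*and $\hat\sigma=\sigma\{1+o_p(1)\}+O_p(\rho^2N)$. The interval*
$$\hat\phi\pm\big\{z_{1-\eta/2}\,\hat\sigma+\|\hat\kappa(\hat h)\|_1b_T+\rho^2N^{10}\big\}$$
*has asymptotic coverage at least $1-\eta$. If, in addition, $\rho^2N^9=o(n^{-1/2})$ and either $\kappa^*=0$ or $b_T=o(\rho)$, then $(\hat\phi-\phi^*)/\hat\sigma\xrightarrow{d}N(0,1)$.*

**Corollary 1.** *Assume Conditions 1, 2, S1 and S2, and let $n_0,n_1\to\infty$ at arbitrary relative rates. Then $(\hat\phi-\phi^*)/\hat\sigma\xrightarrow{d}N(0,1)$, with $\hat\sigma$ of order $n^{-1/2}$, in each of three settings: no trend; a polynomial trend; and a Hölder trend with $s>1/2$ and $\kappa^*=0$.*

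The first setting gives the conclusion of Theorem 3 of Qiu et al. (2024) for the ATT, without their Condition 6(i), rank condition or restriction on $T_0/T$. We use explicit mixing and smoothness conditions where they assume limit theorems directly. If both models are correct and the bridges are unique, our leading term is the usual doubly robust influence function.

**Remark 1.** The effect may vary over time. Suppose that $\Gamma$ does not involve $Y$, and add to the post-treatment outcomes a deterministic path with average zero. These outcomes enter $\hat\phi$ only through their mean, so $\hat\phi$ is unchanged and estimates the time-averaged ATT. The statement about $\hat\sigma$ also remains true if the path agrees on $I_1$ with a member of $\mathcal F_T$, because it changes each residual by $O(\rho)$.

## 6 Optimal length of confidence intervals

The logarithmic factors in Theorem 1 can be removed if we do not ask for a normal limit.

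**Theorem 2 (upper bound).** *Assume Conditions 1–3 and S1. For every $\eta>0$, there is an interval with asymptotic coverage at least $1-\eta$ whose length is at most*
$$C_\eta(n^{-1/2}+\kappa^*\rho+\rho^2)$$
*with asymptotic probability at least $1-\eta$. The interval depends on the constants in the conditions, but not on $\kappa^*$ or on which model is correct.*

**Example 3 (factor model).** Let
$$W=\Lambda_WU+e_W,\qquad Z=\Lambda_ZU+e_Z,\qquad Y(0)=G(U)+e_Y,\qquad Y(1)=Y(0)+\phi^*.$$
The matrices $\Lambda_W$ and $\Lambda_Z$ have full column rank, and $G$ is a polynomial. The errors are centered, nondegenerate, Gaussian, and independent of each other and of $U$. Under $P_0$, $U\sim N(0,I)$. Use $h_\alpha=(1,w^\top)\alpha$, $q_\beta=\exp\{(1,z^\top)\beta\}$, $g_h=(1,z)$ and $g_q=(1,w)$, with $\mathcal A$, $\mathcal B$ and $R$ sufficiently large.

Case (h) holds if $G$ is affine. Case (q) holds if $U\sim N(\bar u,I)$ under $P_1$. In either case, Appendix S2 shows that
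$$\kappa^*=\min\big\{|L_Y^\top-L_W^\top\mu|:\Lambda_W^\top\mu=P_1\nabla G\big\}. \tag{5}$$

For the lower bound, fix a law with independent periods that satisfies Conditions 1, 2 and S1. Assume that $X$ has finite Fisher information for location under $P_0$ and $P_1$. Take the class of Example 2 with $M>0$, and any trend with Hölder constant at most $M/2$. Call an interval *honest* if its asymptotic coverage is at least $1-\eta$, uniformly over all laws and trends satisfying our conditions. The constants in Conditions 2 and S1 are those of the fixed law, relaxed by a fixed factor.

**Theorem 3 (lower bound).** *Let $\eta<1/4$. At the fixed law, every honest interval has length at least*
$$c_\eta(n^{-1/2}+\kappa^*\rho+\iota\rho^2)$$
*with asymptotic probability at least $1-3\eta$, in each of the following situations.*

*(a) Case (h) holds and $h_\alpha$ has a free intercept. Either $A^*$ is a single interior point $\alpha^*$ of $\mathcal A$, or $h_\alpha=(1,w^\top)\alpha$ and $\kappa_h$ is attained at an interior point $\alpha^*$. Here $\iota=1$ if $A^*$ is a single point and $L_W^\top(P_1\nabla^2h_{\alpha^*})L_W\ne0$, and $\iota=0$ otherwise.*

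*(b) The law is that of Example 3 with $U\sim N(\bar u,I)$ under $P_1$. Here $\iota=1$ if $v^\top(P_1\nabla^2G)v\neq0$ for some $v$ with $\Lambda_Wv$ in the range of $L_W$, and $\iota=0$ otherwise. Honesty is needed only over laws with a correct weighting model. If $G$ is affine, it is needed only over laws at which both models are correct.*

The bounds match at every law in (a) and (b) when $s\ge1/2$, when $\kappa^*>0$, or when $\iota=1$. In particular, the smoothness threshold $1/2$ for root-$T$ inference cannot be lowered in general.

**Corollary 2.** *In Example 3, suppose that case (h) or (q) holds as described there, along with Condition S1. Let the periods be independent, the trend be common, $s>1/2$ and $n\asymp T$. Honest intervals of length $O(T^{-1/2})$ exist if and only if some solution of $\Lambda_W^\top\mu=P_1\nabla G$ has coordinates summing to one. Otherwise the optimal length is of order $T^{-s/(2s+1)}$.*

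Such a solution always exists if the vector of ones is outside the range of $\Lambda_W$. This is the generic situation when there are more donors than factors. If $\Lambda_W$ is square, as uniqueness of the linear bridge requires, the solution sums to one only by coincidence.

**Remark 2.** The term $\kappa^*\rho$ does not come from a lack of overlap. In part (b) with affine $G$, the competing laws differ only by a small shift in the mean of a Gaussian confounder and in the supplemental proxies, offset by a smooth change in the trend.

**Remark 3 (unknown loadings).** Theorem 2 remains true when only the rank $r$ of $L$ is known, provided that the trend is visible before treatment. Precisely, let $L$ have orthonormal columns, and let $Lf_t$ be bounded with coordinate paths in $\mathcal F_T$. Suppose that there are known bounded vectors $a_t\in\mathbb R^r$ with $\sum_{I_0}a_t=0$, such that the smallest singular value of $n_0^{-1}\sum_{I_0}Lf_ta_t^\top$ is at least $c$. Appendix S3.4 gives the modification and its proof.

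## 7 Discussion

Under an unknown trend, the precision of doubly robust inference depends on whether a valid SC can cancel the trend. It is therefore useful to keep spare donors, even though they make the bridge function non-unique.

Our results have limits. The smoothness class must be specified. For $s<1/2$ and $\kappa^*=0$, we prove the term $\rho^2$ necessary only under the curvature conditions of Theorem 3. When only the weighting model is correct, our lower bound is restricted to Gaussian factors. The powers of $N$ were chosen to simplify the proofs, and we have not studied finite-sample tuning.

---

# Supplementary Materials

## S1 Technical conditions

Write $\theta=(\alpha,\beta)$, and let $d$ be its dimension.

**Condition S1.** The process $X_t$ is strongly mixing, with coefficient at most $Ce^{-ck}$ at lag $k$. For every $k$, $E|X_t|^k\le C_k$, and $Y(0)$ is integrable. The functions $h_\alpha$, $q_\beta$, $g_h$ and $g_q$ have continuous mixed derivatives up to order $d+1$ in $\theta$ and order two in $x$. There is a function $F(x)$ with $P_jF^{16}\le C$ that bounds these functions and derivatives at $(\theta,x+u)$, for all $\theta\in\mathcal A^+\times\mathcal B^+$ and $|u|\le c$.

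Let $\xi_t=\Gamma(X_t-EX_t)$. For a deterministic pair $(h,q)$, let $u_t$ be the centered version of $q(Z_t)\{Y_t-h(W_t)\}$ on $I_0$, and of $Y_t-h(W_t)$ on $I_1$. Define
$$v_t=\bar\omega_tu_t+(\omega_t-\bar\omega_t)\kappa(h)^\top\xi_t,\qquad \sigma^2(h,q)=\operatorname{var}\sum_tv_t.$$
We write $\sigma$ for this function evaluated at $(\hat h,\hat q)$.

**Condition S2.** With probability tending to one, $\sigma\ge c\{n^{-1/2}+|\kappa(\hat h)|\rho\}$.

The following is sufficient for Condition S2. The outcome model has a free intercept and $\Gamma$ does not involve $Y$. Moreover, two matrices have eigenvalues at least $c$: the covariance of the stacked $\xi_t$, and the conditional covariance of $(Y_t)_t$ given all $(W_t,Z_t)$.

Indeed, the proof of Lemma S3 gives $P_0\hat q\to1$ in probability. In case (h), $P_0\hat q-1$ is the intercept coordinate of $D_h(\hat\lambda)$. In case (q), $\hat q=q_{\hat\beta}$ is close to a treatment bridge. Conditioning on the proxies then gives $\sigma^2\ge c(1/n_1+P_0\hat q^2/n_0)\ge c'/n$. The triangle inequality gives $\sigma\ge c|\kappa(\hat h)|\rho-Cn^{-1/2}$. These two bounds imply the condition.

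## S2 Calculations for the examples

**Example 1.** The fitted quadratic converges uniformly to the least-squares projection of $\mathbb 1(x>1/2)$ on $[0,1]$, which is $\tau(x)=3x/2-1/4$. This function ranges over $[-1/4,1/2]$ before treatment and has mean $7/8$ after treatment.

Tilting the pre-treatment period by $\exp\{b(Z-\tau)\}$ gives $U$ the mean $b$. It gives $\tau$ a mean $\bar\tau(b)\le1/2$, which decreases in $b$. The limiting weighting equation is $b-\bar\tau(b)=1-7/8$, and it has a unique root. The limiting outcome equations also have a unique root, because $Z-\tau$ and $W-\tau$ have positive covariance.

On a compact parameter space containing these roots, GMM converges to them by the uniform law of large numbers. The weights balance the linear outcome model, so that model cancels from $\Phi$. The limit of the estimator is therefore
$$(2-7/8)-\{2b-\bar\tau(b)\}=7/8-\bar\tau(b)\ge3/8.$$

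**Example 3.** By Stein's identity, $m_h(\alpha)=0$ if and only if the slopes $\alpha_1$ satisfy $\Lambda_W^\top\alpha_1=P_0\nabla G$ and the intercept matches the mean. If $G$ is affine, every solution is a bridge. Since $m_h$ is affine, case (h) and (5) follow.

Now let $U\sim N(\bar u,I)$ under $P_1$. We have $E(q_\beta\mid U)=e^{a+b^\top U}$, where
$$(a,b)=\pi(\beta)=\big(\beta_0+\beta_1^\top\operatorname{var}(e_Z)\beta_1/2,\ \Lambda_Z^\top\beta_1\big).$$
Thus $q_\beta$ is a bridge exactly when $\pi(\beta)=\pi^*=(-|\bar u|^2/2,\bar u)$. Also,
$$m_q(\beta)=\operatorname{diag}(1,\Lambda_W)\big[P_0\{e^{a+b^\top U}(1,U)\}-P_1(1,U)\big].$$
The bracket is the gradient in $(a,b)$ of a function with positive definite Hessian, and it vanishes at $\pi^*$. Hence $|m_q(\beta)|\ge c|\pi(\beta)-\pi^*|$ on compact sets. The derivative of $\pi$ is surjective everywhere. The implicit function theorem and compactness give case (q), locally uniformly in $\bar u$.

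For $\beta\in B^*$, tilting $P_0$ by $q_\beta$ makes $U\sim N(\bar u,I)$ and leaves $e_Z$ independent of the other variables. By Stein's identity, $D_q(\mu)=0$ if and only if $\Lambda_W^\top\mu_1=P_1\nabla G$ and the intercept matches the tilted mean. Thus $\kappa_q$ equals the right side of (5).

If no $\alpha$ makes both $m_h$ and $D_0$ vanish, the outcome model is refuted, by compactness. Otherwise $P_0\nabla G=P_1\nabla G$, and so $\kappa_h=\kappa_q$. This proves (5).

## S3 Proofs

### S3.1 Preliminary lemmas

We use three standard consequences of geometric strong mixing; see Doukhan (1994, Sections 1.2 and 1.4).

- **(M1)** If $\zeta_t$ is a centered function of $X_t$, $k\ge2$ and $\|\zeta_t\|_{2k}\le a_t$, then $\|\sum_t\zeta_t\|_k\le C_k(\sum_ta_t^2)^{1/2}$.
- **(M2)** Variables $\zeta,\zeta'$ that depend on periods at least $k$ apart satisfy $|\operatorname{cov}(\zeta,\zeta')|\le Ce^{-ck}\|\zeta\|_4\|\zeta'\|_4$.
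- **(M3)** For $J$ consecutive blocks separated by $k$ periods, the characteristic function of a sum of block variables is within $CJe^{-ck}$ of the product of their characteristic functions.

We also use the following bound for a smooth map $H$ from a fixed box into a Euclidean space:
$$\sup_\theta|H(\theta)|\le C\sum_{S\subset\{1,\dots,d\}}\int|\partial_SH(\theta)|\,d\theta. \tag{S1}$$
It follows by applying the fundamental theorem of calculus in each coordinate. The constant does not depend on the dimension of the target space.

**Lemma S1.** *Let $v_t$ be a centered function of $X_t$ with $\|v_t\|_8\le Ca_t$, where $\sum_ta_t^2=1$ and $\delta=\max_ta_t^2\to0$. If $\operatorname{var}\sum_tv_t\ge c$, then the standardized sum converges to $N(0,1)$.*

*Proof.* Call $a_t^2$ the mass of period $t$. Split time into blocks, ending each block when its mass first reaches $\delta^{1/2}$. After each block, leave a gap of $\lceil\delta^{-1/4}\rceil$ periods.

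There are $O(\delta^{-1/2})$ blocks, so the gaps have total mass $O(\delta^{1/4})$ and are negligible by (M1). By (M2), the covariances between distinct blocks sum to $o(1)$. By (M3), the block sums may be replaced by independent copies. Their fourth moments sum to $O(\delta^{1/2})$ by (M1), so Lyapunov's theorem applies. ∎

Call $\psi_\theta$ *admissible* if it is one of $y$, $h_\alpha$ or a coordinate of $g_q$; a product of one of these with $q_\beta$ or a coordinate of $g_h$; or a first $\theta$-derivative of such a function. By Condition S1, these functions and the derivatives used below have an envelope $\bar F$ with bounded eighth moment. Let $e_t=\hat f_t-f_t$, with mean $\bar e_j$ over $I_j$.

**Lemma S2.** *We have $\|e_t\|_4\le C\rho$, $\max_t|e_t|=o_p(1)$, and*
$$\bar e_0=0,\qquad \bar e_1=-\sum_t(\omega_t-\bar\omega_t)\xi_t-\sum_t\omega_tf_t.$$
*For admissible $\psi_\theta$, uniformly in $\theta$,*
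$$\hat P_j\psi_\theta=\frac1{n_j}\sum_{I_j}\psi_\theta(X_t)-(P_j\nabla\psi_\theta)^\top L\bar e_j+O_p(\rho^2). \tag{S2}$$
*The average on the right is uniformly within $O_p(n^{-1/2})$ of $P_j\psi_\theta$. All plug-in estimates in Steps 1 and 2 have uniform error $O_p(\rho)$.*

*Proof.* On $I_j$, $V_t=f_t+\Gamma P_jX+\xi_t$. Substituting in (3) gives
$$e_t=(\Pi_j\xi)_t+(\Pi_jf-f)_t+c_j,\qquad c_0=-\bar\xi_0,\qquad c_1=-\bar\xi_0-\sum_{t'}\omega_{t'}(\xi_{t'}+f_{t'}),$$
where $\bar\xi_0$ is the mean of $\xi_t$ over $I_0$. The projection $\Pi_j$ preserves means, which gives the formulas for $\bar e_j$.

The squared length of row $t$ of $\Pi_j$ is its diagonal entry. Thus (M1) gives $\|(\Pi_j\xi)_t\|_k\le C_k\min(\rho,n_j^{-c/2})$ for every $k$. Also $\|c_j\|_4\le C\rho$ and $|(\Pi_jf-f)_t|\le C\rho$. This proves the moment bound. A union bound with $k>2/c$ proves the bound on the maximum.

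On the event $\max_t|Le_t|\le c$, Taylor's formula gives
$$\psi_\theta(\hat X_t)=\psi_\theta(X_t)-\nabla\psi_\theta(X_t)^\top Le_t+O\{\bar F(X_t)|e_t|^2\}.$$
The remainder averages to $O_p(\rho^2)$ by the Cauchy–Schwarz inequality.

Let $H_t(\theta)$ be a centered coordinate of $\nabla\psi_\theta(X_t)$. For each coordinate of $e_t$, the remaining cross term is
$$\frac1{n_j}\sum_{I_j}H_te_t=\frac1{n_j}\langle\Pi_jH,\Pi_j\xi\rangle+\frac1{n_j}\langle H,\Pi_jf-f\rangle+\frac{c_j}{n_j}\sum_{I_j}H_t.$$
By (M1) and (S1), both $\sup_\theta|\Pi_jH|$ and $|\Pi_j\xi|$ are $O_p\{(\operatorname{tr}\Pi_j)^{1/2}\}=O_p(n_j^{1/2}\rho)$. The first term is therefore $O_p(\rho^2)$. The same inequalities make the other two terms uniformly $O_p(\rho n^{-1/2})$, which is $O_p(\rho^2)$. This proves (S2).

The bound on averages at the true $X_t$ follows from (M1) and (S1), and applies also to $\nabla\psi_\theta$. Finally, $|\nabla\psi_\theta(\hat X_t)-\nabla\psi_\theta(X_t)|\le C\bar F(X_t)|e_t|$, which gives the assertion for $\hat\kappa$. ∎

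Consider the pairs $(h,q)$ of either form in Step 3, with bounded $\lambda$ or $\mu$. Lemma S2 gives, uniformly over these pairs,
$$\hat\Phi(h,q)-\Phi(h,q)=\sum_tv_t+\kappa(h)^\top\sum_t\omega_tf_t+O_p(\rho^2), \tag{S3}$$
$$|\hat\Phi(h,q)-\Phi(h,q)|\le O_p(1)\,\{n^{-1/2}+|\kappa(h)|\rho+\rho^2\}. \tag{S4}$$

### S3.2 Properties of the selected pair

The next lemma is deterministic and allows general tolerances.

**Lemma S3.** *There is a constant $C_1$ such that the following holds whenever $C_1\varepsilon\le\varepsilon'$ and $\varepsilon'$ is sufficiently small. Suppose that:*

1. *if $m_{\min}\le\varepsilon/2$, then $|m_h(\hat\alpha)|\le2\varepsilon$ and $|\kappa(h_{\hat\alpha})|\le C(\kappa_h+\varepsilon)$;*
2. *in case (q), $|m_q(\hat\beta)|\le2\varepsilon$;*
3. *the inputs to Step 3, including the coefficients of the affine maps, have errors of norm at most $\varepsilon/4$.*

*Then the selected $\hat\lambda$ or $\hat\mu$ is bounded, and*
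$$|\Phi(\hat h,\hat q)-\phi^*|\le C\varepsilon\varepsilon',\qquad |\kappa(\hat h)|\le C(\kappa^*+\varepsilon).$$

*Proof.* We first show that bounded multipliers exist. In case (h), take $\alpha^\circ\in A^*$ within $c/2$ of $\mathcal A$, and any $\beta$. The map $\Psi(\alpha)=\Phi(h_\alpha,q_\beta)$ is Lipschitz and is constant on $A^*$ by (2). Condition 2 therefore gives, for any $v$ and small $x>0$,
$$|\Psi(\alpha^\circ+xv)-\Psi(\alpha^\circ)|\le C|m_h(\alpha^\circ+xv)|.$$
Dividing by $x$ and letting $x\to0$ yields $|\nabla\Psi(\alpha^\circ)^\top v|\le C|Jv|$, where $J=\partial_\alpha m_h(\alpha^\circ)$. Hence $Jv\mapsto\nabla\Psi(\alpha^\circ)^\top v$ is a well-defined linear functional of norm at most $C$. It follows that $\nabla\Psi(\alpha^\circ)=J^\top\lambda^\circ$ for some $|\lambda^\circ|\le C$.

Since $\Phi(h_\alpha,q_\beta+\lambda^\top g_h)=\Psi(\alpha)-\lambda^\top m_h(\alpha)$, we obtain $D_h(\lambda^\circ)=0$ at $(\alpha^\circ,\beta)$.

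In case (q), apply the same argument to $\beta\mapsto\Phi(0,q_\beta)$, using $\Phi(\mu^\top g_q,q_\beta)=\Phi(0,q_\beta)+\mu^\top m_q(\beta)$. At every $\beta^\circ\in B^*$ within $c/2$ of $\mathcal B$, it gives a bounded $\mu^\circ$ with $D_q(\mu^\circ)=0$. We take $R$ larger than this bound.

*Case (h).* Here $m_{\min}=0$, so there is $\alpha^\circ\in A^*$ with $|\hat\alpha-\alpha^\circ|\le C\varepsilon$. By (2), $D_0$ vanishes at $(\alpha^\circ,\hat\beta)$. Thus $|\tilde D_0|\le C\varepsilon$, and the outcome model is retained once $C_1$ is large enough.

The multiplier at $(\alpha^\circ,\hat\beta)$ satisfies $|\tilde D_h(\lambda^\circ)|\le C\varepsilon$, so it is feasible. Therefore $|\hat\lambda|\le C$ and $|D_h(\hat\lambda)|\le C\varepsilon'$. By (2) and Taylor's formula,
$$\phi^*=\Phi(h_{\alpha^\circ},\hat q)=\Phi(\hat h,\hat q)+D_h(\hat\lambda)^\top(\alpha^\circ-\hat\alpha)+O(\varepsilon^2).$$
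This proves the first bound. The second is hypothesis 1.

*Case (q), outcome model retained.* Choose $\beta^\circ\in B^*$ with $|\hat\beta-\beta^\circ|\le C\varepsilon$. By (2), $D_h(0)$ vanishes at $(\hat\alpha,\beta^\circ)$. Hence $|\tilde D_h(0)|\le C\varepsilon$ and $\hat\lambda=0$. Retention gives $|D_0|\le2\varepsilon'$, and
$$\phi^*=\Phi(\hat h,q_{\beta^\circ})=\Phi(\hat h,\hat q)+D_0^\top(\beta^\circ-\hat\beta)+O(\varepsilon^2).$$
Retention also gives $m_{\min}\le\varepsilon/2$, so hypothesis 1 bounds $|\kappa(\hat h)|$ by $C(\kappa_h+\varepsilon)$. Moreover, $|m_h|+|D_0|\le C\varepsilon'$ at $(\hat\alpha,\beta^\circ)$. The outcome model is therefore not refuted, and $\kappa_h\le\kappa^*$.

*Case (q), outcome model rejected.* Case (h) cannot hold here, so $\kappa_q\le\kappa^*$. Every $\mu^\circ$ with $|\mu^\circ|\le R$ that solves $D_q=0$ at $\beta^\circ$ is feasible. Hence $|\kappa(\hat h)|\le\kappa_q+C\varepsilon$ and $|D_q(\hat\mu)|\le C\varepsilon'$. The last display holds with $D_q(\hat\mu)$ in place of $D_0$, which finishes the proof. ∎

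**Lemma S4.** *For Steps 1–3, the hypotheses of Lemma S3 hold with probability tending to one. Moreover, up to $o(1)$ in total variation, the joint law of the data and $(\hat h,\hat q)$ is one under which the pair is independent of the data.*

*Proof.* Replace the estimates in the densities of Step 1 by their population values. By Lemma S2, this changes the unnormalized log-densities uniformly by $O_p(N^3\rho/\varepsilon)=o_p(1)$. The normalized densities are then $o_p(1)$ apart in total variation. We may therefore work under the law in which $\hat\alpha$ and $\hat\beta$ are drawn from the population densities, independently of the data.

In Step 2, an estimate and its population value differ by $O_p(\rho)$. Conditionally on them, the probability that the random grid separates them is at most their distance divided by $\rho N$. With probability tending to one, all rounded estimates thus equal the rounded population values. These are independent of the data and have errors $O(\rho N)=o(\varepsilon)$. This proves the independence claim and hypothesis 3.

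Suppose that $m_{\min}\le\varepsilon/2$, and let $\alpha'$ attain $\kappa_h$. Within distance $c\varepsilon$ of $\alpha'$, we have $|m_h|\le\varepsilon$ and $|\kappa(h_\alpha)|\le\kappa_h+\varepsilon$. The normalizing constant of the population density is therefore at least $c\varepsilon^d\{2(\kappa_h+\varepsilon)\}^{-N}$. Since $\log(1/\varepsilon)\le N$,
$$\Pr\{|m_h(\hat\alpha)|>2\varepsilon\}\le\exp(-N^3+N^2+CN)\to0,$$
$$\Pr\{|\kappa(h_{\hat\alpha})|+\varepsilon>4e^d(\kappa_h+\varepsilon)\}\le C\varepsilon^{-d}(2e^d)^{-N}\le C2^{-N}\to0.$$
This is hypothesis 1. The same calculation without the factor involving $\kappa$ gives hypothesis 2. ∎

### S3.3 Proof of Theorem 1 and Corollary 1

Lemmas S3 and S4 give $\Phi(\hat h,\hat q)-\phi^*=O_p(\rho^2N^9)$ and $|\kappa(\hat h)|\le C(\kappa^*+\rho N^4)$ with probability tending to one. The rate follows from (S4).

For the remaining claims, Lemma S4 lets us condition on the selected pair. It suffices to treat an arbitrary deterministic sequence of pairs with bounded multipliers that satisfies the inequality in Condition S2. Write $\kappa=\kappa(\hat h)$ and $S=n^{-1/2}+|\kappa|\rho$, and put $a_t=|\bar\omega_t|+|\kappa||\omega_t|$. Then
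$$\|v_t\|_8\le Ca_t,\qquad \sum_ta_t^2\asymp S^2\asymp\sigma^2,\qquad \max_ta_t\le C\rho S.$$
Lemma S1 and (S3) prove (4).

We turn to $\hat\sigma$. Work on the event $\max_t|Le_t|\le c$. There, replacing $X_t$ by $\hat X_t$ in the uncentered version of $u_t$ changes it by at most $C\bar F(X_t)|e_t|$, which has $L^2$ norm $O(\rho)$. Condition 3 and (M1) then show that $(\hat u-\Pi_j\hat u)_t-u_t$ and $(V-\Pi_jV)_t-\xi_t$ have $L^2$ norm $O(\rho)$ on this event, uniformly in $t$. Together with $\hat\kappa-\kappa=O_p(\rho)$, this gives $|\hat v-v|=O_p(\rho^2)$.

The banded quadratic form defining $\hat\sigma^2$ has operator norm at most $2N+1$, and $|v|=O_p(S)$. Replacing $\hat v$ by $v$ thus changes it by $O_p(N\rho^2S+N\rho^4)$.

By (M2), $\sum_{|t-t'|\le N}v_tv_{t'}$ has mean $\sigma^2+o(S^2)$. At each lag $k\le N$, (M2) also gives
$$\operatorname{var}\sum_tv_tv_{t+k}\le C(k+1)\sum_ta_t^2a_{t+k}^2\le CN\rho^2S^4.$$
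The banded sum therefore has standard deviation $O(N^{3/2}\rho S^2)=o(S^2)$. We conclude that
$$\hat\sigma^2=\sigma^2\{1+o_p(1)\}+O_p(N\rho^2S+N\rho^4).$$
If $S\ge\rho^2$, use $|\hat\sigma-\sigma|\le|\hat\sigma^2-\sigma^2|/\sigma$. If $S<\rho^2$, both $\sigma$ and $\hat\sigma$ are $O_p(N^{1/2}\rho^2)$. Either way, $\hat\sigma=\sigma\{1+o_p(1)\}+O_p(\rho^2N)$.

The bias in (4) is at most $\|\kappa\|_1b_T=\|\hat\kappa(\hat h)\|_1b_T+O_p(\rho^2)$, and $\rho^2N^{10}$ dominates the remainders. This proves coverage.

Under the last hypotheses of the theorem, the remainders are $o_p(\sigma)$. The bias is $o_p(\sigma)$ if $b_T=o(\rho)$. It is $O_p(\rho^2N^4)$ if $\kappa^*=0$. This proves the studentized limit.

For Corollary 1, the first two settings have $\rho\asymp n^{-1/2}$ and $b_T=0$. The third has $\rho^2\le Cn^{-2s/(2s+1)}$ and $N\le\log n$, so $\rho^2N^9=o(n^{-1/2})$. ∎

### S3.4 Proof of Theorem 2 and Remark 3

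Take $\varepsilon=M_1\rho$ and $\varepsilon'=C_1\varepsilon$, and omit the randomization and rounding. Let $\hat\alpha$ minimize $|\hat\kappa(h_\alpha)|$ over $\{\alpha\in\mathcal A:|\hat m_h(\alpha)|\le\varepsilon\}$, choosing any point of $\mathcal A$ if this set is empty. Let $\hat\beta$ minimize $|\hat m_q|$ over $\mathcal B$. Then apply Step 3.

By Lemma S2, we can choose $M_1$ so that all plug-in errors are at most $\varepsilon/4$ with asymptotic probability at least $1-\eta/2$. Work on this event. If $m_{\min}\le\varepsilon/2$, a parameter attaining $\kappa_h$ is feasible. Hence $|m_h(\hat\alpha)|\le5\varepsilon/4$ and $|\kappa(h_{\hat\alpha})|\le\kappa_h+\varepsilon/2$. In case (q), $|m_q(\hat\beta)|\le\varepsilon/2$.

Lemma S3 now gives $|\Phi(\hat h,\hat q)-\phi^*|\le C_\eta\rho^2$ and $|\kappa(\hat h)|\le C_\eta(\kappa^*+\rho)$. The bound (S4) is uniform over pairs, so it applies to this data-dependent pair. For a sufficiently large $M_2$, the interval
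$$\hat\phi\pm M_2\{n^{-1/2}+|\hat\kappa(\hat h)|\rho+\rho^2\}$$
has the stated coverage and length.

For Remark 3, put $F_t=Lf_t$, and estimate it by $\hat F_t$ using (3) with $L=\Gamma=I_p$. Let $Q$ be the orthogonal projection onto the range of $L$. Let $\hat Q$ be the orthogonal projection onto the range of $n_0^{-1}\sum_{I_0}O_ta_t^\top$. By (M1) and the singular value condition, $\hat Q-Q=O_p(n^{-1/2})$.

Use $\hat X_t=O_t-\hat Q\hat F_t$ and $\hat\kappa(h)=\hat Q\hat P_1\nabla\{Y-h(W)\}$. The population version of the latter has norm $|\kappa(h)|$. The detrending error is
$$X_t-\hat X_t=\hat Q(\hat F_t-F_t)+(\hat Q-Q)F_t.$$
The proof of Lemma S2 applies coordinatewise to the first term. The second term is uniformly $O_p(n^{-1/2})$, and its cross term with $H_t$ is $O_p(n^{-1})$ by (M1) and (S1).

The error has mean zero over $I_0$. Its mean over $I_1$ is $Q$ applied to an $O_p(\rho)$ vector, plus $O_p(n^{-1/2})$. Thus the plug-in errors remain $O_p(\rho)$ and (S4) remains true. The proof of Theorem 2 used nothing else about detrending. ∎

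### S3.5 Proof of Theorem 3 and Corollary 2

Suppose that another law and trend satisfy our conditions, have ATT $\phi'$, and generate data within total variation distance $\eta$ of the given data. Under the given law, an honest interval contains both $\phi^*$ and $\phi'$ with probability at least $1-3\eta-o(1)$. Its length is then at least $|\phi'-\phi^*|$. We construct one alternative for each term and use the largest gap for each $T$.

Finite Fisher information implies that translating one observation by $v$ has squared Hellinger distance at most $C|v|^2$. By independence, translating the observations by vectors $x_t$ has squared total variation distance at most $C\sum_t|x_t|^2$. Below, $c_1$ is a sufficiently small constant depending on $\eta$.

*The term $n^{-1/2}$.* Adding $c_1n_1^{-1/2}$ to $Y(1)$ changes the ATT by that amount and preserves the conditions. Alternatively, add $c_1n_0^{-1/2}$ to $Y(0)$ in both periods and leave $Y(1)$ unchanged. This preserves treatment bridges and translates outcome bridges through their intercept. In both constructions, the squared translations of the data sum to $c_1^2$.

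*The other terms.* Put $\rho_s=T^{-s/(2s+1)}$ and $\ell=\rho_s^{-2}$, and take $\delta\in\mathbb R^r$ with $|\delta|=c_1\rho_s$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to zero on $(-\infty,0]$ and to one on $[1,\infty)$. Translate the post-treatment $X_t$ by $L\delta$, and replace the trend by
$$f_t-\delta\,\chi\{(t-T_0)/\ell\}.$$
The added function has Hölder constant at most $C|\delta|(T/\ell)^s=Cc_1$, and it vanishes on $I_0$. The new trend therefore belongs to the class and satisfies (1). The data are translated in at most $\ell$ periods, each time by at most $C|\delta|$. The squared translations sum to at most $Cc_1^2$.

It remains to specify counterfactuals for which Conditions 1 and 2 hold. Condition S1 is preserved because $\delta\to0$.

In (a), replace $U$ by $(j,U)$, where $j$ indicates the period. After treatment, define the new $Y(0)$ to be $h_{\alpha^*}(W+L_W\delta)$. Condition 1 holds because the new confounder has disjoint supports in the two periods. The function $h_{\alpha^*}$ remains a bridge, and $m_h$ is unchanged. If $A^*$ is a single point, case (h) follows for every $\delta$.

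In the linear case, only $\kappa^*>0$ needs consideration. Take $\delta$ parallel to $\kappa(h_{\alpha^*})$. Since $\alpha^*$ is an interior minimizer, $\delta$ is orthogonal to $L_W^\top(\alpha_1-\alpha_1^*)$ for every $\alpha\in A^*$, where the subscript denotes slopes. Every member of $A^*$ therefore remains a bridge, and case (h) again holds.

In both versions of (a),
$$\phi'-\phi^*=\kappa(h_{\alpha^*})^\top\delta-\tfrac12\delta^\top L_W^\top(P_1\nabla^2h_{\alpha^*})L_W\delta+o(|\delta|^2).$$
If $\kappa^*>0$, taking $\delta$ parallel to $\kappa(h_{\alpha^*})$ gives a gap of order $\kappa^*\rho_s$, which dominates $\rho_s^2$. If $\kappa^*=0$ and $\iota=1$, a direction in which the quadratic form is nonzero gives a gap of order $\rho_s^2$.

In (b), restrict $\delta$ so that $L_W\delta=\Lambda_Wv$ for some $v$. After treatment, replace $U$ by $U+v$, and generate $W$ and $Y(0)$ from the same equations as before. Translate $Y(1)$ by $L_Y\delta$ and $Z$ by $L_Z\delta$; our conditions do not restrict these two post-treatment variables. By Appendix S2, case (q) still holds, and so does case (h) if $G$ is affine.

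Let $\mu^*$ attain (5), and put $k^*=L_Y^\top-L_W^\top\mu^*$. Since $(P_1\nabla G)^\top v=\mu^{*\top}L_W\delta$,
$$\phi'-\phi^*=L_Y\delta-P_1\{G(U+v)-G(U)\}=k^{*\top}\delta-\tfrac12v^\top(P_1\nabla^2G)v+O(|\delta|^3).$$
Minimality in (5) makes $L_Wk^*$ orthogonal to the kernel of $\Lambda_W^\top$. Thus $L_Wk^*$ lies in the range of $\Lambda_W$, and $\delta$ may be taken parallel to $k^*$. We obtain the gaps $\kappa^*\rho_s$ and $\iota\rho_s^2$ as in (a).

Since $\rho\asymp n^{-1/2}+\rho_s$ and $\kappa^*$ is bounded, Theorem 3 follows. Corollary 2 follows from Theorems 2 and 3, because (5) vanishes for a common trend exactly when some solution sums to one. ∎
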